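\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathscr{N}}
\newcommand{\RN}{\mathscr{RN}}
\newcommand{\DN}{\mathscr{DN}}
\newcommand{\DQ}{\mathscr{D}_{(x_n)}(Q)}
\newcommand{\ES}{\mathscr{E}_S(Q)}
\newcommand{\OS}{\mathscr{O}_S(Q)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Prescribing the orders of normality]{Prescribing the orders of normality of a Cantor series expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any set of positive integers, and let $Q$ be a basic sequence that is non-decreasing, infinite in limit and fully divergent. We give a short proof that the numbers which are $Q$-normal of exactly the orders in $S$ form a set of Hausdorff dimension one. The numbers obtained are ratio normal, but not normal, along arithmetic progressions, and some are computable when $Q$ and $S$ are. This contains the main theorems of D.~Airey and B.~Mance, who assumed that $S$ is almost closed under addition and obtained the dimension for a specially built $Q$. The proof chooses the digits at random, with a bias that depends on the current run of small digits.
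\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normal numbers}

We begin with the classical setting.

\begin{definition}
Fix an integer $b\ge2$. A real number is \emph{normal of order $k$ in base $b$} when each of the $b^k$ blocks of length $k$ has limiting frequency $b^{-k}$ among its digits. It is \emph{normal in base $b$} when this is so for every $k$.
\end{definition}

This notion, which goes back to \'E.~Borel \cite{Borel}, is rigid in two ways. First, normality of one order implies normality of every lower order. Second, normality passes to arithmetic progressions. One may count only the blocks that start in a given progression, as I.~Niven and H.~S.~Zuckerman \cite{NZ} did, or discard all digits outside the progression, as H.~Furstenberg \cite{Furstenberg} did. Both kinds of rigidity are lost for Cantor series.

\subsection{Normality for Cantor series expansions}

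A \emph{basic sequence} is a sequence $Q=(q_n)_{n\ge1}$ of integers $q_n\ge2$. Following G.~Cantor \cite{Cantor}, we write each real number uniquely as
\[
y=\lfloor y\rfloor+\sum_{n\ge1}\frac{E_n}{q_1\cdots q_n},
\]
with digits $E_n\in\{0,\dots,q_n-1\}$, infinitely many of which differ from $q_n-1$. A \emph{block} is a finite tuple of non-negative integers. Put
\[
Q_n^{(k)}=\sum_{i=1}^n\frac1{q_i\cdots q_{i+k-1}},\qquad T_{Q,n}(y)=q_1\cdots q_n\,y \bmod 1 .
\]
We call $Q$ \emph{infinite in limit} if $q_n\to\infty$, and \emph{fully divergent} if $Q_n^{(k)}\to\infty$ for each $k$.

\begin{definition}
The number $y$ is \emph{$Q$-normal of order $k$}, written $y\in\N_k(Q)$, if every block of length $k$ starts at $(1+o(1))Q_n^{(k)}$ of the positions $1,\dots,n$ in its expansion. Put $\N(Q)=\bigcap_k\N_k(Q)$. We write $y\in\DN(Q)$ if $(T_{Q,n}(y))$ is uniformly distributed. Given a sequence $(x_n)$ in $[0,1)$, we write $y\in\DQ$ if $T_{Q,n}(y)-x_n\to0$ along a set of $n$ of density one.
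\end{definition}

The case $k=1$ is due to A.~R\'enyi \cite{Renyi}. B.~Mance \cite{Mance} showed that $\N(Q)$ has full Lebesgue measure when $Q$ is infinite in limit and fully divergent. For each $k$, B.~Li and B.~Mance \cite{LM} found a $Q$ and a number that is $Q$-normal of order $k$ and of no lower order. For a special class of $Q$, D.~Airey and B.~Mance \cite{AMdim} proved that the numbers normal of exactly the orders $k,k+1,\dots$ form a set of dimension one.

\subsection{$Q$-normality along arithmetic progressions}

A single notation covers the notions of \cite{AM} that we need. A block $B=(b_0,\dots,b_{k-1})$ \emph{occurs at $i$ with gap $g$} if $E_{i+jg}=b_j$ for $0\le j<k$. For $g,m\ge1$ and $0\le r<m$, put
\begin{gather*}
\pi_i=\frac1{q_iq_{i+g}\cdots q_{i+(k-1)g}},\\
R_n(B)=\frac{\#\{1\le i\le n:\ i\equiv r \bmod m,\ B\text{ occurs at $i$ with gap }g\}}{\sum_{1\le i\le n,\ i\equiv r\bmod m}\pi_i}.
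\end{gather*}
We say that $y$ has \emph{rate} $\rho(k,g,m,r)=c$ if $R_n(B)\to c$ for every block $B$ of length $k$. Thus $y\in\N_k(Q)$ means $\rho(k,1,1,0)=1$.

\begin{definition}
The \emph{tests of type I} are the quadruples $(m,1,m,r)$, and the \emph{tests of type II} are the quadruples $(k,m,m,r)$. A number \emph{passes} a test if the corresponding rate exists and is $1$. For $*\in\{I,II\}$:
\begin{itemize}
\item $\N^*(Q)$ is the set of numbers that pass every test of type $*$;
\item $\N^*_{Ab}(Q)$ is the set of numbers that pass no test of type $*$ with $m\ge2$;
\item $\RN^*(Q)$ is the set of numbers such that $R_n(B)/R_n(B')\to1$ for every test of type $*$ and all blocks $B,B'$ of the length being tested.
\end{itemize}
These numbers are called AP $Q$-normal, AP $Q$-abnormal and AP $Q$-ratio normal of type $*$, respectively.
\end{definition}

\subsection{Computability}

A sequence of integers is \emph{computable} if an algorithm outputs its $n$th term on input $n$. A set is computable if its indicator is, and a real number is computable if an algorithm approximates it to any requested precision. If $Q$ and the digits $(E_n)$ are computable, then so is $y$.

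\subsection{Statement of results}

For $S\subseteq\mathbb N=\{1,2,\dots\}$, put
\begin{align*}
\OS&=\bigcap_{k\in S}\N_k(Q)\setminus\bigcup_{k\notin S}\N_k(Q),\\
\ES&=\bigl(\OS\cap\RN^I(Q)\cap\RN^{II}(Q)\cap\N^I_{Ab}(Q)\bigr)\setminus\N^{II}(Q).
\end{align*}
The set $S$ is \emph{almost closed under addition} if $((S-k)\cap\mathbb N)\setminus S$ has density zero for all $k\in S$. The main results of \cite{AM} (Theorems 1.20, 1.24 and 1.26 of the arXiv version) are as follows.

\begin{thrm}[D. Airey and B. Mance]\label{thm:AM}
Let $S$ be almost closed under addition.
\begin{enumerate}
\item $\ES\ne\emptyset$ for every $Q$ that is non-decreasing, infinite in limit and fully divergent.
\item For some $Q$ that is infinite in limit and fully divergent, the set $\DQ\cap\ES$ has Hausdorff dimension one for every sequence $(x_n)$ in $[0,1)$.
\item If $S$ is computable, then $\ES$ contains a computable number for some computable $Q$ that is infinite in limit.
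\end{enumerate}
\end{thrm}

Our purpose is to give a simpler proof. One construction yields all three parts, in the following stronger form.

\begin{thrm}\label{thm:main}
Let $Q$ be non-decreasing, infinite in limit and fully divergent, and let $S\subseteq\mathbb N$ be arbitrary.
\begin{enumerate}
\item $\dim_H\bigl(\DQ\cap\ES\bigr)=1$ for every sequence $(x_n)$ in $[0,1)$.
\item If $Q$ and $S$ are computable, then $\ES$ contains a computable number.
\end{enumerate}
\end{thrm}

For example, the computable sequence $q_n=\lfloor\log_2n\rfloor+2$ serves for every $S$. The removal of the hypothesis on $S$ was predicted in \cite{AM}, where the set of odd numbers is named as an open case. Changing the parameters of the construction gives two further results. Neither is needed for Theorem~\ref{thm:main}.

\begin{thrm}\label{thm:general}
Let $Q$ be infinite in limit and fully divergent, but not necessarily monotone. Then $\dim_H\bigl(\DQ\cap\OS\bigr)=1$ for all $S\subseteq\mathbb N$ and all $(x_n)$ in $[0,1)$.
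\end{thrm}

With $S=\mathbb N$ and $x_n=0$ we obtain $\dim_H(\N(Q)\setminus\DN(Q))=1$ for all such $Q$. This and the case $S=\{k,k+1,\dots\}$ answer a problem posed at the end of \cite{AMdim}; see also the introduction of \cite{AJM}.

\begin{thrm}\label{thm:II}
Theorem~\ref{thm:main} remains true with $\ES\cap\N^{II}_{Ab}(Q)$ in place of $\ES$.
\end{thrm}

In particular we obtain members of $\N(Q)\cap\N^{II}_{Ab}(Q)$, which the method of \cite{AM} did not reach (see Section 2 of that paper).

\section{Sketch of proof and discussion}

Suppose that we want each block of length $k$ to occur $a_k$ times as often as it does in a $Q$-normal number. Call $E_n$ \emph{low} if $E_n<s_n$, where $s_n\to\infty$ and $s_n=o(q_n)$. Any fixed digit is eventually low, and yet low digits are rare. So an occurrence of a fixed block is nearly always the beginning of a run of low digits.

We therefore choose the digits in order, giving each low digit probability $a_1/q_n$ if it would be the first of a run, $(a_2/a_1)/q_n$ if it would be the second, and so on. A given block of length $k$ then occurs at $i$ with probability asymptotic to
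\[
\frac{a_1}{q_i}\cdot\frac{a_2/a_1}{q_{i+1}}\cdots\frac{a_k/a_{k-1}}{q_{i+k-1}}=\frac{a_k}{q_i\cdots q_{i+k-1}} .
\]
The $a_k$ need satisfy no relation. To disturb the counts along progressions, we let $a_k$ depend periodically on the position where the run starts. The digits that are not low play no part in the counts. We use them to follow $(x_n)$, and leave enough choices for them to give dimension one.

The proof in \cite{AM}, which develops that of \cite{LM}, transfers the digits of a normal number from a second basic sequence. In effect it multiplies the probability of a small digit at position $n$ by a factor $c_n$ that is fixed in advance. The rate of order $k$ is then an average of the products $c_n\cdots c_{n+k-1}$, so the orders are coupled by a system of polynomial equations. The hypothesis on $S$, and much of the estimation, come from solving this system approximately on windows of growing length. Once the factor depends on the run, there is no system and there are no windows. We also need no second basic sequence, no previously known normal number, no growth bound on $q_n$, and no dimension formula for Moran sets. The only result we use without proof is that a non-negative martingale converges almost surely to a finite limit \cite[Chapter~11]{Williams}.

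Several ingredients are borrowed. Telescoping ratios like $a_k/a_{k-1}$ appear in the approximate solution in \cite{AM}, where they are indexed by the place in a window. That paper also uses Markov measures to separate orders in base $b$. Choosing digits near $q_nx_n$ comes from \cite{AMdim,AM}. Lemma~\ref{lem:dim} is an instance of the mass distribution principle \cite[Chapter~4]{Falconer}, and Lemma~\ref{lem:levy} is P.~L\'evy's conditional Borel--Cantelli lemma \cite[Chapter~12]{Williams}. We include a proof of the latter because it also yields the computable example, by the standard diagonalization against a sum of martingales. For that technique see C.~P.~Schnorr \cite{Schnorr}, and for its use with normal numbers see J.~H.~Lutz and E.~Mayordomo \cite{LutzMayordomo}.

\section{Proof of results}

Fix a basic sequence $Q$ that is infinite in limit and a sequence $(x_n)$ in $[0,1)$. Fix also \emph{weights} $w_k(i)$, for $k,i\ge1$, all lying between two positive constants. Put $w_0(i)=1$, and take $C\ge2$ with $w_k(i)/w_{k-1}(i)\le C$ for all $k,i\ge1$. For $n\ge2$ let
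\[
s_n=\left\lceil\frac{q_n}{\lfloor\log_2\min(q_{n-1},q_n)\rfloor}\right\rceil ,
\]
so that
\begin{equation}\label{eq:s}
s_n\to\infty,\qquad s_n/q_n\to0,\qquad q_n/s_n\le\log_2q_{n-1}.
\end{equation}
Choose $n_0\ge2$ with $2Cs_n\le q_n$ for all $n\ge n_0$. For these $n$, let $h_n$ be an integer of $[s_n,q_n-1-s_n]$ nearest to $q_nx_{n-1}$. The \emph{low} digits at position $n$ are $0,\dots,s_n-1$, and the \emph{high} digits are $h_n,\dots,h_n+s_n-1$.

We now choose random digits. For $n<n_0$ put $E_n=0$; these digits do not count as low. For $n\ge n_0$, suppose that $E_1,\dots,E_{n-1}$ ends in a run of exactly $j\ge0$ low digits. Give each low value of $E_n$ the probability
\begin{equation}\label{eq:rule}
\frac{w_{j+1}(n-j)}{w_j(n-j)}\cdot\frac1{q_n}.
\end{equation}
These probabilities add up to at most $Cs_n/q_n\le1/2$. Share what remains equally among the high values.

Let $\Omega$ be the set of digit sequences that can arise, $\mu$ their law, and $\F_n$ the $\sigma$-algebra generated by $E_1,\dots,E_n$. Every initial segment of a sequence in $\Omega$ has positive probability, so conditional probabilities given $\F_n$ are defined at every point of $\Omega$. The digit $q_n-1$ is never used, so we may identify a sequence in $\Omega$ with the number $y\in[0,1)$ of which it is the expansion.

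\begin{lem}\label{lem:dim}
Every set of full $\mu$-measure has Hausdorff dimension one.
\end{lem}

\begin{proof}
Let $0<\epsilon<1$. Given a short interval $I$, choose $n$ with
\[
(q_1\cdots q_n)^{-1}\le|I|<(q_1\cdots q_{n-1})^{-1}.
\]
Fixing the first $n$ digits determines an interval of length $(q_1\cdots q_n)^{-1}$, and $I$ meets at most $3|I|q_1\cdots q_n$ of these intervals. For $j\ge n_0$, each value of $E_j$ has conditional probability at most $1/s_j$. By \eqref{eq:s}, and since $\log_2q_j\le q_j^\epsilon$ for large $j$,
\[
\mu(I)\ll|I|\prod_{j=n_0}^n\frac{q_j}{s_j}\ll_\epsilon|I|(q_1\cdots q_{n-1})^\epsilon\le|I|^{1-\epsilon}.
\]
Hence $\sum|I|^{1-\epsilon}\gg_\epsilon1$ for every cover of a set of full measure by short intervals.
\end{proof}

Given a block $B=(b_0,\dots,b_{k-1})$ and a gap $g$, let $A_i$ be the event that $B$ occurs at $i$ with gap $g$. Put
\begin{equation}\label{eq:v}
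v(i)=\begin{cases}w_k(i)&\text{if }g=1,\\ w_1(i)\,w_1(i+g)\cdots w_1(i+(k-1)g)&\text{if }g\ge2.\end{cases}
\end{equation}
The sequence $v$ depends only on $k$ and $g$.

\begin{lem}\label{lem:local}
As $i\to\infty$, we have $\mu(A_i\mid\F_{i-2})=(1+o(1))\,v(i)\pi_i$ uniformly on $\Omega$.
\end{lem}

\begin{proof}
For large $i$, every entry of $B$ is low at every position from $i$ on. Let $g=1$. If $E_{i-1}$ is high, then \eqref{eq:rule} gives
\[
\mu(A_i\mid\F_{i-1})=\prod_{j=0}^{k-1}\frac{w_{j+1}(i)}{w_j(i)\,q_{i+j}}=w_k(i)\pi_i .
\]
If $E_{i-1}$ is low, then $\mu(A_i\mid\F_{i-1})\le C^k\pi_i$. Given $\F_{i-2}$, the second case has probability at most $Cs_{i-1}/q_{i-1}=o(1)$. This proves the lemma for $g=1$.

For $g\ge2$, impose the conditions $E_{i+jg}=b_j$ one at a time. Those before the $j$th involve only positions up to $i+jg-2$. By the case $k=g=1$, the $j$th condition therefore contributes the factor $(1+o(1))\,w_1(i+jg)/q_{i+jg}$.
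\end{proof}

\begin{lem}[P. L\'evy]\label{lem:levy}
Let $0\le\tau_1<\tau_2<\cdots$ be integers, let $G_t\in\F_{\tau_{t+1}}$, and put $p_t=\mu(G_t\mid\F_{\tau_t})$. Almost surely, for every $\epsilon>0$,
\[
\Bigl|\sum_{t\le T}\one_{G_t}-\sum_{t\le T}p_t\Bigr|\le\epsilon\sum_{t\le T}p_t+O(1)\qquad(T\to\infty).
\]
\end{lem}

\begin{proof}
For each rational $\lambda\in(-1,1)$, the products
\begin{equation}\label{eq:mart}
M_T=\prod_{t\le T}\frac{1+\lambda\one_{G_t}}{1+\lambda p_t}
\end{equation}
form a positive martingale with respect to $(\F_{\tau_{T+1}})$. So almost surely all of these martingales are bounded. At any point where they are bounded, taking logarithms gives
\[
\log(1+\lambda)\sum_{t\le T}\one_{G_t}\le\sum_{t\le T}\log(1+\lambda p_t)+O(1)\le\lambda\sum_{t\le T}p_t+O(1).
\]
Divide by $\log(1+\lambda)$. Since $\lambda/\log(1+\lambda)\to1$ as $\lambda\to0$, a small positive $\lambda$ gives the upper bound and a small negative $\lambda$ gives the lower bound.
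\end{proof}

\begin{lem}\label{lem:typical}
For $\mu$-almost every $y$ the following hold.
\begin{enumerate}
\item $y\in\DQ$.
\item For all $B,g,m,r$ such that $\sum_{i\equiv r\bmod m}\pi_i=\infty$,
\[
\sum_{\substack{i\le n\\ i\equiv r\bmod m}}\one_{A_i}(y)\sim\sum_{\substack{i\le n\\ i\equiv r\bmod m}}v(i)\pi_i .
\]
\item If $Q$ is non-decreasing and fully divergent, then $\rho(k,g,m,r)=c$ whenever $v$ has Ces\`aro mean $c$ along the progression $r\bmod m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{lem:levy} with $G_t=\{E_t\text{ is low}\}$ and $\tau_t=t-1$. Since $p_t\to0$, the positions of the low digits have density zero. If $E_n$ is high, then $q_nT_{Q,n-1}(y)\in[h_n,h_n+s_n)$. As $|h_n-q_nx_{n-1}|\le s_n+1$, this gives
\[
|T_{Q,n-1}(y)-x_{n-1}|\le(2s_n+1)/q_n\to0 .
\]

(2) Put $L=2kgm$, so that $A_i\in\F_{i+L-2}$. Then Lemma~\ref{lem:levy} applies to the events $A_i$, with conditioning times $i-2$, as $i\ge2$ runs through any one class modulo $L$. Add up over the classes contained in $r\bmod m$ and use Lemma~\ref{lem:local}. The divergence of the sum absorbs the terms $O(1)$. There are only countably many choices of $B,g,m,r$.

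(3) This follows from (2). The sequence $(\pi_i)$ is non-increasing, and $\pi_i\ge(q_{i+kg}\cdots q_{i+kg+k-1})^{-1}$. So $\sum\pi_i$ diverges, and by monotonicity it diverges along every progression. Let $\pi'_t$ and $v'_t$ be the terms along $r\bmod m$, and put $V_t=v'_1+\dots+v'_t$, so that $V_t\sim ct$. Summation by parts gives
\[
\sum_{t\le T}v'_t\pi'_t=\sum_{t<T}V_t(\pi'_t-\pi'_{t+1})+V_T\pi'_T .
\]
The coefficients of the $V_t$ are non-negative, and replacing $V_t$ by $ct$ turns the right side into $c\sum_{t\le T}\pi'_t$, which tends to infinity. Hence $\sum_{t\le T}v'_t\pi'_t\sim c\sum_{t\le T}\pi'_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $a_k=1$ for $k\in S$ and $a_k=2$ for $k\notin S$, and take
\begin{equation}\label{eq:w}
w_k(i)=a_k+\one_{2k\mid i}-\frac1{2k}\in[1/2,3].
\end{equation}
Let $y$ satisfy the conclusions of Lemma~\ref{lem:typical}. Each sequence \eqref{eq:v} is periodic and positive, so all rates of $y$ exist and are positive. Hence $y\in\RN^I(Q)\cap\RN^{II}(Q)$. Averaging \eqref{eq:w} gives
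\begin{align*}
\rho(k,1,1,0)&=a_k,\\
\rho(m,1,m,r)&=a_m+\tfrac12\one_{r=0}-\tfrac1{2m},\\
\rho(1,2,2,0)&=a_1+\tfrac12 .
\end{align*}
The first line shows that $y\in\OS$. The second rate is not an integer when $m\ge2$, so $y\in\N^I_{Ab}(Q)$. The third line shows that $y\notin\N^{II}(Q)$. Thus $\DQ\cap\ES$ has full $\mu$-measure, and Lemma~\ref{lem:dim} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Use the same weights and take $x_n=0$. All transition probabilities are then computable rationals. The argument above shows that $\ES$ contains every $y\in\Omega$ at which the martingales \eqref{eq:mart} used for Lemma~\ref{lem:typical} are bounded. Each of these is specified by finitely many integers, so we can list them effectively as $M^{(1)},M^{(2)},\dots$. In $M^{(j)}$, replace by $1$ the finitely many factors with $\tau_t<j$. This does not affect boundedness.

Let $Z^{(j)}_n=\mathbb E(M^{(j)}_T\mid\F_n)$, which is the same for all $T$ with $\tau_{T+1}\ge n$. This is a positive martingale in $n$, and its value is a rational number computable from $j$ and $E_1,\dots,E_n$. It equals $1$ for $n\le j$, and it equals $M^{(j)}_T$ for $n=\tau_{T+1}$. Therefore
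\[
Z_n=\sum_{j\ge1}2^{-j}Z^{(j)}_n=2^{-n}+\sum_{j\le n}2^{-j}Z^{(j)}_n
\]
is also a martingale with computable rational values, and $Z_0=1$. Given $E_1,\dots,E_{n-1}$, some permitted digit $E_n$ makes $Z_n\le Z_{n-1}$. Choose the least such digit. This defines a computable $y\in\Omega$ at which $M_T^{(j)}\le2^j$ for all $j$ and $T$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and so of Theorem~\ref{thm:AM}. For the two further results only the weights change.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $w_k(i)=a_k$ for all $i$. By parts (1) and (2) of Lemma~\ref{lem:typical}, almost every $y$ lies in $\DQ$ and has $\rho(k,1,1,0)=a_k$ for all $k$. Apply Lemma~\ref{lem:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Keep \eqref{eq:w} for $k\ge2$. The proof of Theorem~\ref{thm:main} applies once we find a computable rational $w_1$ of mean $a_1$, lying between positive constants, for which every $v$ has a mean along every progression and $\rho(k,m,m,r)\ne1$ whenever $m\ge2$. If $1\notin S$, take $w_1=2$, which makes these rates $2^k$. If $1\in S$, take
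\[
w_1(i)=1+\frac78(-1)^i+\frac12\sum_{d=3}^{i}\frac{\one_{d\mid i}-1/d}{d!}.
\]
The last term has absolute value at most $(e-5/2)/2<1/9$. So $w_1(i)\in[1/72,17/72]$ for odd $i$, and $w_1(i)\in[7/4,2]$ for even $i$. Up to an error that tends to zero, $w_1$ is a uniform limit of periodic sequences. Hence all the required means exist, and those of $w_1$ can be computed term by term. In particular $w_1$ has mean $1$.

Consider a test $(k,m,m,r)$ with $m\ge2$. If $m$ is even, the positions $i+jm$ all have the parity of $r$, so the rate is at least $7/4$ or at most $17/72$. If $m$ is odd and $k\ge2$, the parities alternate. Two consecutive factors of $v(i)$ then have product at most $17/36$, so the rate is at most $17/18$.

Finally let $m$ be odd and $k=1$, and let $p$ be the least prime factor of $m$. Along $r\bmod m$, the sign $(-1)^i$ and the summands with $d<p$ have mean zero, because their periods are prime to $m$. The summand with $d=p$ is constant, with absolute value at least $1/(p\cdot p!)$. The later summands contribute at most $\sum_{d>p}1/d!<1/(p\cdot p!)$ in absolute value. So the rate again differs from $1$.
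\end{proof}

\begin{thebibliography}{99}

\bibitem{AJM} D.~Airey, S.~Jackson and B.~Mance, \emph{Descriptive complexity in Cantor series}, J. Symb. Log. \textbf{87} (2022); arXiv:2010.13947.

\bibitem{AMdim} D.~Airey and B.~Mance, \emph{The Hausdorff dimension of sets of numbers defined by their $Q$-Cantor series expansions}, J. Fractal Geom. \textbf{3} (2016), 163--186; arXiv:1407.0776.

\bibitem{AM} D.~Airey and B.~Mance, \emph{Normality of different orders for Cantor series expansions}, Nonlinearity \textbf{30} (2017), no.~10, 3719; arXiv:1607.07164.

\bibitem{Borel} \'E.~Borel, \emph{Les probabilit\'es d\'enombrables et leurs applications arithm\'etiques}, Rend. Circ. Mat. Palermo \textbf{27} (1909), 247--271.

\bibitem{Cantor} G.~Cantor, \emph{\"Uber die einfachen Zahlensysteme}, Z. Math. Phys. \textbf{14} (1869), 121--128.

\bibitem{Falconer} K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

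\bibitem{Furstenberg} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{LM} B.~Li and B.~Mance, \emph{Number theoretic applications of a class of Cantor series fractal functions, II}, Int. J. Number Theory \textbf{11} (2015); arXiv:1310.2379.

\bibitem{LutzMayordomo} J.~H.~Lutz and E.~Mayordomo, \emph{Computing absolutely normal numbers in nearly linear time}, Inform. and Comput. \textbf{281} (2021), 104746; arXiv:1611.05911.

\bibitem{Mance} B.~Mance, \emph{Typicality of normal numbers with respect to the Cantor series expansion}, New York J. Math. \textbf{17} (2011), 601--617.

\bibitem{NZ} I.~Niven and H.~S.~Zuckerman, \emph{On the definition of normal numbers}, Pacific J. Math. \textbf{1} (1951), 103--109.

\bibitem{Renyi} A.~R\'enyi, \emph{On the distribution of the digits in Cantor's series}, Mat. Lapok \textbf{7} (1956), 77--100.

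\bibitem{Schnorr} C.~P.~Schnorr, \emph{Zuf\"alligkeit und Wahrscheinlichkeit}, Lecture Notes in Math. \textbf{218}, Springer, 1971.

\bibitem{Williams} D.~Williams, \emph{Probability with martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
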